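\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{times,a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Image}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
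\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\wTT}{\widetilde{\TT}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cusp}{\mathrm{cusp}}

\title[Weight $1$ Hilbert Hecke algebras without doubling]
{Unramifiedness of weight $1$ Hilbert Hecke algebras\\ without doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deo, Dimitrov and Wiese on the
unramifiedness above $p$ of the pseudo-representation attached to Hilbert
modular forms of parallel weight $1$, level prime to $p$ and $p$-power torsion
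coefficients. The proof does not need the doubling map to be injective, and it
uses no $\Theta$-operators, generalised Hasse invariants or minimal weights.
Instead, the ideal measuring the ramification at a prime $\fp\mid p$ cuts out a
finite module of $q$-expansions which have no constant term, and this module is
stable under $V_\fp$, hence zero. The argument also removes, in the non-cuspidal
case, the hypothesis that $p-1$ does not divide the ramification index of~$\fp$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

An $R=\TT$ theorem presupposes a map from $R$ to $\TT$, that is, a Galois
representation over a Hecke algebra having the local properties imposed in the
definition of $R$. For modular forms of weight $1$ and level prime to $p$, the
expected property at $p$ is unramifiedness. It does not follow from the theory
in characteristic $0$, because weight $1$ forms modulo $p^n$ need not lift. Over
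$\QQ$, following work of Wiese \cite{Wi} in characteristic $p$, it was proved by
Calegari and Geraghty \cite{CaGe} for odd $p$ and irreducible residual
representations, and by Calegari and Specter \cite{CaSp} in general. Over a
totally real field $F\neq\QQ$ and in parallel weight $1$, the residual
representations were treated by Dimitrov and Wiese \cite{DiWi} and, under further
hypotheses, by Emerton, Reduzzi and Xiao \cite{ERX}. The Hecke algebra itself was
treated by Deo, Dimitrov and Wiese \cite{DDW}. This article gives a much shorter
proof of their main theorem, in a slightly stronger form.

Let $p$ be any prime number, $\fn$ an ideal of $F$ prime to $p$, and $\cO$ the
ring of integers of a finite extension $K$ of $\QQ_p$ containing all conjugates
of $F$. Write $M_\kappa(\fn,R)$ for the module of Hilbert modular forms of
parallel weight $\kappa$ and level $\fn$ over $R$, and set
$M_1(\fn,K/\cO)=\varinjlim_n M_1(\fn,\cO/p^n)$. The algebra to be studied is
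\[
\TT^{(1)}=\Image\big(\cO[T_\fq,\diam{\fq}]_{\fq\nmid\fn p}\to
\End_\cO(M_1(\fn,K/\cO))\big).
\]
Its quotient acting faithfully on cuspforms is denoted by $\TT^{(1)}_\cusp$.

\begin{thm}\label{thm:main}
There is a pseudo-representation $P^{(1)}$ of $\rG_F$ of degree $2$ with values
in $\TT^{(1)}$ such that, for every prime $\fq\nmid\fn$, including those
dividing $p$,
\[
P^{(1)}\text{ is unramified at }\fq\qquad\text{and}\qquad
P^{(1)}(\Frob_\fq)=(T_\fq,\diam{\fq}).
\]
In particular, $T_\fp\in\TT^{(1)}$ for all $\fp\mid p$. The same assertions hold
for $\TT^{(1)}_\cusp$ and the image $P^{(1)}_\cusp$ of $P^{(1)}$ in it.
\end{thm}

The main theorem of \cite{DDW} is this statement, except that for $\TT^{(1)}$
it excludes the primes $\fp\mid p$ whose ramification index is divisible by
$p-1$, and thus all $\fp\mid p$ when $p=2$.

The works mentioned above rest on \emph{doubling}, as does the recent extension
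by Kansal, Levin and Savitt \cite[Thm.~1.3]{KLS} to forms of weight $1$ at a
single place. In \cite{CaSp} and \cite{DDW} the method runs as follows. Fix
$\fp\mid p$, let $M$ be the module of $q$-expansions of weight $1$ forms modulo
$p^n$, and let $T$ be the trace of the pseudo-representation. Congruences with
ordinary forms of higher weight give the identity
\begin{equation}\label{eq:intro}
U_\fp\big(T(g\sigma)-T(g)\big)=T(\Frob_\fp g\sigma)-T(\Frob_\fp g)
\qquad(g\in\rG_F,\ \sigma\in\rI_\fp).
\end{equation}
One proves that the doubling map $(f,f')\mapsto f+V_\fp f'$ is injective,
deduces that $1$ and $U_\fp$ are linearly independent over the weight $1$ Hecke
algebra, and compares coefficients in \eqref{eq:intro}. For Hilbert modular
forms the injectivity is the hard part. In \cite{DDW} it requires a theory of
$\Theta$-operators on Pappas--Rapoport models, the generalised Hasse invariants
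of Reduzzi and Xiao \cite{RX}, the theorem of Diamond and Kassaei \cite{DK} on
minimal weights, and a geometric partial Frobenius operator. For non-cuspidal
forms it can be false (see Remark~\ref{rem:fail}).

Our observation is that the right hand side of \eqref{eq:intro} has the same
shape as the bracket on the left. If $J$ is the ideal generated by these
brackets, the identity therefore says that \emph{$JM$ is stable under $U_\fp$},
although $M$ in general is not. Since $JM$ is also stable under $\diam{\fp}$ and
$T_\fp=U_\fp+V_\fp\diam{\fp}$, it is stable under $V_\fp$. Now $V_\fp$ is
injective and $JM$ is finite, so every element of $JM$ lies in the image of
every power of $V_\fp$, and its $q$-expansion is constant. Finally, the effect
of $T$ on constant terms is given by class field theory and is visibly
unramified at $\fp$. Hence $JM=0$, that is, $J=0$.

We use no result of \cite{DDW}. What we quote is the basic theory of Hilbert
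modular forms (Proposition~\ref{prop:basic}), the effect of the Hecke operators
on $q$-expansions (Proposition~\ref{prop:hecke}), and Wiles' theorem on ordinary
eigenforms in characteristic $0$ (Theorem~\ref{thm:wiles}). All three are also
taken from the literature in \cite{DDW}. This applies in particular to the
operator $T_\fp$ in weight $1$, due in this generality to Diamond
\cite{DiKS,DiC}, which is needed in order to state the theorem. We do not
reprove the injectivity of the doubling map, or the results of \cite{DDW} on
$\Theta$-operators, which have other uses.

Several steps have antecedents. The passage to higher weight in
\S\ref{sec:lifting} is the usual one, and the ordinarity of weight $1$ forms is
shown as in \cite{Gr,Wi,DiWi}. Identity \eqref{eq:intro} is due to Calegari and
Specter \cite[Def.~2.5 and Prop.~2.10]{CaSp}, who credit Wang-Erickson with the
idea of treating ordinarity as a global condition. The stability of the
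ramification ideal under a Frobenius eigenvalue is implicit there and in the
comparison of the unramified and doubling ideals in \cite[\S3]{CaGe}. Playing
finiteness against an operator which dilates $q$-expansions is also not new:
it is done in \cite[\S1.4]{DDW} for cuspforms of partial weight $0$. Our
contribution is to apply this last device directly to $JM$, and to dispose of
the constant terms by Lemma~\ref{lem:constant}.

As in \cite{DDW}, the theorem yields a surjection from a deformation ring with
no ramification above $p$ onto each non-Eisenstein component of $\TT^{(1)}$
(see Corollary~\ref{cor:RT}).

\subsection*{Notation}
We write $\fo$ for the ring of integers of $F$, $\rG_F$ for its absolute Galois
group and $\chi_p$ for the $p$-adic cyclotomic character. For each prime $\fq$
we fix a decomposition group, with inertia subgroup $\rI_\fq$, and an arithmetic
Frobenius element $\Frob_\fq$ in it. The letter $\fp$ always denotes a prime
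above $p$. We let $\cC$ be the narrow class group of $F$, and $g\mapsto[g]$ the
Artin map $\rG_F\to\cC$, so that $[\Frob_\fq]$ is the class $[\fq]$ of $\fq$.
We put $\cO_n=\cO/p^n$, view $K$ inside $\Qbar_p$, and fix an isomorphism
$\Qbar_p\simeq\CC$. All weights are parallel.

\section{Hilbert modular forms and their $q$-expansions}\label{sec:forms}

\subsection{Forms of parallel weight}\label{subsec:forms}
We follow the conventions of \cite[\S\S2--3]{DiWi}, which lead to the same
spaces as \cite[Def.~2.1]{DDW}. Call a prime number $\ell\neq p$
\emph{auxiliary} if it splits completely in the totally real field
$F(\sqrt{\epsilon}\mid\epsilon\in\fo_+^\times)$ and if $\ell\equiv-1\pmod{4r}$
for each prime number $r$ with $[F(\mu_r):F]=2$. There are infinitely many
auxiliary primes, as it suffices that $\Frob_\ell$ be a complex conjugation in a
suitable finite Galois extension of $\QQ$.

\emph{Until the last step of the proof of Theorem~\ref{thm:main}, we assume that
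$\fn$ is divisible by an auxiliary prime.} About a general level $\fn$ we shall
only use that, for auxiliary $\ell$ prime to $\fn$, the module
$M_\kappa(\fn,R)$ is by construction a submodule of $M_\kappa(\fn\ell,R)$,
compatibly with $T_\fq$ and $\diam{\fq}$ for all $\fq\nmid\fn\ell$.

Under our assumption, the Hilbert modular variety $X$ of level $\Gamma_1(\fn)$
is a flat quasi-projective $\ZZ_p$-scheme carrying the Hodge line bundle
$\omega$, and
\[
M_\kappa(\fn,R)=\rH^0(X,\omega^{\otimes\kappa}\otimes_{\ZZ_p}R).
\]
By flatness, this is a left exact functor of the $\ZZ_p$-module $R$. In
particular, $M_\kappa(\fn,\cO)$ is torsion free and $M_1(\fn,\cO_n)$ is the
$p^n$-torsion submodule of $M_1(\fn,K/\cO)$.

The components of $X$ are indexed by representatives $\fc$ of $\cC$. A form $f$
has a geometric $q$-expansion $\sum_{\xi\in\fc_+\cup\{0\}}a_\xi(f_\fc)q^\xi$ at
the standard cusp $\infty_\fc$ of each of them. Its \emph{adelic $q$-expansion}
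records the same data as
\[
a((0),f)=\sum_{\fc}a_0(f_\fc)[\fc]\in R[\cC],\qquad
a(\xi\fc^{-1},f)=a_\xi(f_\fc)\in R\quad(\xi\in\fc_+).
\]
It is thus an element of $Q(R)=R[\cC]\times\prod_{\fb}R$, where $\fb$ runs over
the non-zero ideals of $\fo$. We use the notation $a((0),f)$ and $a(\fb,f)$ for
the coordinates of any $f\in Q(R)$.

The following standard facts can be found in \cite[\S\S2.3--2.6, \S3.1 and
\S3.4]{DiWi}. The last one, which comes from the ampleness of $\omega$ on the
minimal compactification, is \cite[Lem.~2.2]{DiWi}.

\begin{prop}\label{prop:basic}
Let $R$ be a finite $\ZZ_p$-algebra.
\begin{enumerate}[(i)]
\item The $R$-module $M_\kappa(\fn,R)$ is finitely generated, and the adelic
$q$-expansion map $M_\kappa(\fn,R)\to Q(R)$ is injective.
\item The diamond operators $\diam{\fq}$, for $\fq\nmid\fn$, define an action of
the narrow ray class group of modulus $\fn$ on the graded $R$-algebra
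$\bigoplus_\kappa M_\kappa(\fn,R)$, functorially in $R$.
\item The Hasse invariant $h\in M_{p-1}(\fn,\FF_p)$ has geometric $q$-expansion
$1$ at every cusp and is fixed by the diamond operators.
\item There is an integer $\kappa_0$ such that
$M_\kappa(\fn,\ZZ_p)\to M_\kappa(\fn,\FF_p)$ is surjective for all
$\kappa>\kappa_0$.
\end{enumerate}
\end{prop}

From now on we regard $M_\kappa(\fn,R)$ as a submodule of $Q(R)$. By (ii) and
class field theory, there is an action $g\mapsto\diam{g}$ of $\rG_F$ on
$M_\kappa(\fn,R)$ which has finite image, is unramified at every $\fq\nmid\fn$,
and satisfies $\diam{\Frob_\fq}=\diam{\fq}$. Each $\diam{g}$ equals $\diam{\fq}$
for some prime $\fq\nmid\fn p$.

\subsection{Hecke operators}
For a prime $\fq$, define $R$-linear endomorphisms $U_\fq$ and $V_\fq$ of $Q(R)$
by
\begin{align*}
a((0),U_\fq f)&=[\fq]\,a((0),f), & a(\fb,U_\fq f)&=a(\fb\fq,f),\\
a((0),V_\fq f)&=[\fq]^{-1}a((0),f), & a(\fb,V_\fq f)&=a(\fb\fq^{-1},f),
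\end{align*}
where $a(\fb\fq^{-1},f)=0$ if $\fq\nmid\fb$. These operators are purely formal
and need not preserve modular forms. They satisfy $U_\fq V_\fq=1$.

\begin{prop}\label{prop:hecke}
Let $R$ be $\cO$ or $\cO_n$, and let $\kappa\geqslant1$. For every prime
$\fq\nmid\fn$, the Hecke operator $T_\fq=T_\fq^{(\kappa)}$ is an endomorphism of
$M_\kappa(\fn,R)$, given by
\begin{equation}\label{eq:hecke}
T_\fq^{(\kappa)}f=U_\fq f+\Norm(\fq)^{\kappa-1}V_\fq\diam{\fq}f .
\end{equation}
\end{prop}

For $\fq\nmid p$, see \cite[\S3.2]{DiWi}. For $\fq\mid p$, the operator is
constructed in \cite[\S5.4]{DiKS}, which completes earlier constructions in
\cite{ERX} and \cite{DiWi}, and its effect on $q$-expansions is computed in
\cite[Prop.~6.8.1]{DiC}. We have written the formula in the normalisation of
\cite[Thm.~1.2]{DiWi}, which is also that of \cite[\S2.2]{DDW}.

\subsection{A vanishing criterion}
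The next lemma takes the place of the injectivity of the doubling map.

\begin{lem}\label{lem:vanish}
Let $\fp\mid p$, and let $N\subset M_1(\fn,\cO_n)$ be a submodule stable under
$T_\fp^{(1)}$, $\diam{\fp}$ and $U_\fp$. If $a((0),f)=0$ for all $f\in N$, then
$N=0$.
\end{lem}

\begin{proof}
As $\diam{\fp}$ has finite order, $N$ is stable under its inverse. By
\eqref{eq:hecke}, every $f\in N$ satisfies
\[
V_\fp f=(T_\fp^{(1)}-U_\fp)\diam{\fp}^{-1}f\in N .
\]
The set $N$ is finite by Proposition~\ref{prop:basic}(i), and $V_\fp$ is
injective. Hence $N=V_\fp^mN$ for all $m\geqslant1$. Given a non-zero ideal
$\fb$, choose $m$ with $\fp^m\nmid\fb$. Then $a(\fb,\cdot)$ vanishes on the
image of $V_\fp^m$, and therefore on $N$. Thus all coefficients of all elements
of $N$ are zero.
\end{proof}

\section{Lifting and Hecke algebras}\label{sec:lifting}

We fix $n\geqslant1$ and write $M=M_1(\fn,\cO_n)$. Let
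$\TT^{(1)}_n\subset\End_\cO(M)$ be the $\cO$-algebra generated by
$T_\fq^{(1)}$ and $\diam{\fq}$ for $\fq\nmid\fn p$.

\subsection{Raising the weight}

\begin{lem}\label{lem:raise}
There is an integer $\kappa\geqslant3$ with
$\kappa\equiv1\pmod{(p-1)p^{n-1}}$ such that
\begin{enumerate}[(i)]
\item the natural map $M_\kappa(\fn,\cO)\otimes_\cO\cO_n\to M_\kappa(\fn,\cO_n)$
is an isomorphism;
\item inside $Q(\cO_n)$ one has $M\subset M_\kappa(\fn,\cO_n)$, and this
inclusion commutes with the diamond operators.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $r>\max(\kappa_0,1)$ and put $\kappa=1+r(p-1)p^{n-1}$.

(i) Since $\cO$ is finite free over $\ZZ_p$, we may replace it by $\ZZ_p$.
Injectivity follows from left exactness. Surjectivity follows by induction from
Proposition~\ref{prop:basic}(iv) and the exact sequences
\[
0\to M_\kappa(\fn,\ZZ/p^{m})\xrightarrow{\ p\ }M_\kappa(\fn,\ZZ/p^{m+1})
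\to M_\kappa(\fn,\FF_p).
\]

(ii) Lift $h^r$ to $H\in M_{r(p-1)}(\fn,\ZZ_p)$. The geometric $q$-expansions of
$H$ and of all $\diam{\fq}H$ are congruent to $1$ modulo $p$, so those of their
$p^{n-1}$-th powers are congruent to $1$ modulo $p^n$. The reduction $h_n$ of
$H^{p^{n-1}}$ modulo $p^n$ therefore has $q$-expansion $1$ at every
$\infty_\fc$ and, by Proposition~\ref{prop:basic}(i) and (ii), is fixed by the
diamond operators. Multiplication by $h_n$ is the required inclusion.
\end{proof}

We fix such a $\kappa$. Then $\kappa-1\geqslant n$, and
$x^{\kappa-1}\equiv1\pmod{p^n}$ for all $x\in\ZZ_p^\times$. Hence
\eqref{eq:hecke} gives
\begin{equation}\label{eq:compare}
T_\fq^{(\kappa)}=T_\fq^{(1)}\ \text{ on }M\quad(\fq\nmid\fn p),\qquad\quad
T_\fp^{(\kappa)}=U_\fp\ \text{ on }M_\kappa(\fn,\cO_n)\quad(\fp\mid p).
\end{equation}

\subsection{The ordinary Hecke algebra}
Let $\wTT\subset\End_\cO(M_\kappa(\fn,\cO))$ be the $\cO$-algebra generated by
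$T_\fq^{(\kappa)}$ and $\diam{\fq}$ for \emph{all} primes $\fq\nmid\fn$. By the
classical theory (see \cite{Sh} and \cite[\S1]{W86}), these operators are
simultaneously diagonalisable on $M_\kappa(\fn,\CC)$. Each system of eigenvalues
$\lambda$ is either that of a cuspidal newform of level dividing $\fn$, or is
given by
\begin{equation}\label{eq:eis}
\lambda(T_\fq^{(\kappa)})=\psi_1(\fq)+\psi_2(\fq)\Norm(\fq)^{\kappa-1},\qquad
\lambda(\diam{\fq})=\psi_1(\fq)\psi_2(\fq)\qquad(\fq\nmid\fn)
\end{equation}
for two narrow ray class characters $\psi_1,\psi_2$ of modulus $\fn$. Thus
$\wTT$ is a commutative, reduced, finite flat $\cO$-algebra. It is a product of
complete local rings, and it acts on $M_\kappa(\fn,\cO_n)$ by
Lemma~\ref{lem:raise}(i).

Let $\wTT^\ord$ be the product of those local factors in which
$T_\fp^{(\kappa)}$ is a unit for every $\fp\mid p$, and let $M^\ord$ be the
corresponding direct summand of $M_\kappa(\fn,\cO_n)$. By \eqref{eq:compare},
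$U_\fp$ is an automorphism of $M^\ord$. We write $U_\fp^{-1}$ for its inverse.

\begin{lem}\label{lem:ord}
We have $M\subset M^\ord$, and $T_\fp^{(1)}f=U_\fp f+U_\fp^{-1}\diam{\fp}f$ for
all $f\in M$ and $\fp\mid p$.
\end{lem}

\begin{proof}
Applying $U_\fp$ to \eqref{eq:hecke} in weight $1$, we get
\begin{equation}\label{eq:quadratic}
U_\fp\big(T_\fp^{(1)}f-U_\fp f\big)=\diam{\fp}f\qquad(f\in M).
\end{equation}
Put $W=M+U_\fp M\subset M_\kappa(\fn,\cO_n)$. By \eqref{eq:quadratic} we have
$M\subset U_\fp W$, and clearly $U_\fp M\subset U_\fp W$. So $W\subset U_\fp W$,
whence $M\subset U_\fp^mM_\kappa(\fn,\cO_n)$ for all $m$. If $T_\fp^{(\kappa)}$
is not a unit in some local factor of $\wTT$, then $U_\fp$ is nilpotent on the
corresponding summand of the finite module $M_\kappa(\fn,\cO_n)$, so $M$
projects to zero in that summand. As this holds for every $\fp\mid p$, we obtain
$M\subset M^\ord$. The bracket in \eqref{eq:quadratic} then lies in $M^\ord$,
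and applying $U_\fp^{-1}$ gives the formula.
\end{proof}

Let $\TT^\ord\subset\wTT^\ord$ be the $\cO$-subalgebra generated by
$T_\fq^{(\kappa)}$ and $\diam{\fq}$ for $\fq\nmid\fn p$. By
Lemma~\ref{lem:raise}(ii), Lemma~\ref{lem:ord} and \eqref{eq:compare}, its
action on $M^\ord$ preserves $M$, and restriction to $M$ is a surjection
\begin{equation}\label{eq:restrict}
\TT^\ord\twoheadrightarrow\TT^{(1)}_n .
\end{equation}

\section{The pseudo-representation in weight $1$}\label{sec:pseudo}

\subsection{Pseudo-representations and ordinary eigenforms}
We use Chenevier's determinants of degree $2$, in the form given in
\cite[\S2.1]{CaSp}.

\begin{defi}\label{defi:pseudo}
Let $A$ be a commutative finite $\cO$-algebra with its $p$-adic topology. A
\emph{pseudo-representation of degree $2$} of $\rG_F$ with values in $A$ is a
pair $P=(T,D)$ of a continuous map $T:\rG_F\to A$ and a continuous character
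$D:\rG_F\to A^\times$ such that
\[
T(1)=2,\qquad T(gg')=T(g'g)=T(g)T(g')-D(g)T(g^{-1}g')\qquad(g,g'\in\rG_F).
\]
It is \emph{unramified at $\fq$} if $D(\sigma)=1$ and $T(g\sigma)=T(g)$ for all
$g\in\rG_F$ and $\sigma\in\rI_\fq$.
\end{defi}

In \cite{CaSp} and \cite{DDW} the condition $D(\sigma)=1$ is replaced by
$D(\sigma)-T(\sigma)+1=0$. This is equivalent, since the condition on $T$ gives
$T(\sigma)=2$.

If $P$ is unramified outside a finite set $S$ of primes, then $T$ and $D$ are
continuous class functions on the Galois group $\rG_{F,S}$ of the maximal
extension of $F$ unramified outside $S$ and infinity. The conjugates of the
$\Frob_\fq$ with $\fq\notin S$ are dense in this group. We refer to this fact as
Chebotarev's theorem.

\begin{thm}[Wiles]\label{thm:wiles}
Let $\lambda:\wTT\to\Qbar_p$ be an $\cO$-algebra homomorphism such that
$\lambda(T_\fp^{(\kappa)})$ is a $p$-adic unit for all $\fp\mid p$. There is a
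continuous representation $\rho_\lambda:\rG_F\to\GL_2(\Qbar_p)$ with the
following properties.
\begin{enumerate}[(i)]
\item It is unramified at each $\fq\nmid\fn p$, and
$\tr\rho_\lambda(\Frob_\fq)=\lambda(T_\fq^{(\kappa)})$ for these $\fq$. Its
determinant is $g\mapsto\lambda(\diam{g})\chi_p(g)^{\kappa-1}$.
\item For each $\fp\mid p$, its restriction to the decomposition group at $\fp$
has an unramified quotient of dimension $1$, on which $\Frob_\fp$ acts by the
unit root of
$Y^2-\lambda(T_\fp^{(\kappa)})Y+\lambda(\diam{\fp})\Norm(\fp)^{\kappa-1}$.
\end{enumerate}
\end{thm}

For cuspidal $\lambda$ this is \cite[Thms.~1 and~2]{W88}. If $\lambda$ is given
by \eqref{eq:eis}, one takes
$\rho_\lambda=\psi_2\chi_p^{\kappa-1}\oplus\psi_1$, the unit root being
$\psi_1(\fp)$.

\subsection{Construction modulo $p^n$}

\begin{prop}\label{prop:exist}
There is a $\TT^{(1)}_n$-valued pseudo-representation $P_n=(T,D)$ of degree $2$,
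unramified at all $\fq\nmid\fn p$, with the following properties.
\begin{enumerate}[(i)]
\item One has $D(g)=\diam{g}$ for all $g\in\rG_F$, and
$T(\Frob_\fq)=T_\fq^{(1)}$ for all $\fq\nmid\fn p$.
\item For $\fp\mid p$ one has $T(\Frob_\fp)=T_\fp^{(1)}$. In particular,
$T_\fp^{(1)}\in\TT^{(1)}_n$.
\item For $\fp\mid p$, $g\in\rG_F$, $\sigma\in\rI_\fp$ and $f\in M$, one has
\[
U_\fp\big(T(g\sigma)-T(g)\big)f=\big(T(\Frob_\fp g\sigma)-T(\Frob_\fp g)\big)f .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Being reduced and finite flat over $\cO$, the algebra $\wTT^\ord$ embeds in
$\prod_\lambda\Qbar_p$, where $\lambda$ runs over its $\cO$-algebra
homomorphisms to $\Qbar_p$. Put $\wT=(\tr\rho_\lambda)_\lambda$ and
$\wD=(\det\rho_\lambda)_\lambda$. Then $\wD(g)=\diam{g}\chi_p(g)^{\kappa-1}$, and
$\wT(\Frob_\fq)=T_\fq^{(\kappa)}$ for $\fq\nmid\fn p$. As $\TT^\ord$ is compact,
its inclusion in $\prod_\lambda\Qbar_p$ is a closed embedding. By Chebotarev's
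theorem, $(\wT,\wD)$ is therefore a $\TT^\ord$-valued pseudo-representation,
unramified at all $\fq\nmid\fn p$. We define $P_n$ to be its image under
\eqref{eq:restrict}. Since $\chi_p^{\kappa-1}\equiv1\pmod{p^n}$, it
satisfies~(i).

Fix $\fp\mid p$ and write $\phi=\Frob_\fp$. By Hensel's lemma, applied in each
local factor, the polynomial
$Y^2-T_\fp^{(\kappa)}Y+\diam{\fp}\Norm(\fp)^{\kappa-1}$ has a unit root
$\alpha\in\wTT^\ord$. We have
\[
T_\fp^{(\kappa)}-\alpha=\alpha^{-1}\diam{\fp}\Norm(\fp)^{\kappa-1}
\in p^n\wTT^\ord,
\]
so $\alpha$ acts on $M^\ord$ as $U_\fp$. By Theorem~\ref{thm:wiles}, each
$\rho_\lambda$ has a basis in which, for all $\sigma\in\rI_\fp$,
\[
\rho_\lambda(\phi)=\begin{pmatrix}*&*\\0&\lambda(\alpha)\end{pmatrix},\qquad
\rho_\lambda(\sigma)=\begin{pmatrix}\chi_p(\sigma)^{\kappa-1}&*\\0&1\end{pmatrix}.
\]
The first matrix shows that $\wT(\phi)=\alpha+\alpha^{-1}\wD(\phi)$. Letting
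this act on $f\in M$ gives $T(\phi)f=U_\fp f+U_\fp^{-1}\diam{\fp}f$, and (ii)
follows from Lemma~\ref{lem:ord}.

The two matrices together show that
\[
\big(\rho_\lambda(\sigma)-\chi_p(\sigma)^{\kappa-1}\big)
\big(\rho_\lambda(\phi)-\lambda(\alpha)\big)
=\begin{pmatrix}0&*\\0&*\end{pmatrix}\begin{pmatrix}*&*\\0&0\end{pmatrix}=0 .
\]
We multiply on the left by $\rho_\lambda(g)$, take the trace, and use its
cyclic invariance to move $\phi$ to the front. As $\lambda$ is arbitrary, we
obtain in $\wTT^\ord$ the equality
\[
\alpha\big(\wT(g\sigma)-\chi_p(\sigma)^{\kappa-1}\wT(g)\big)
=\wT(\phi g\sigma)-\chi_p(\sigma)^{\kappa-1}\wT(\phi g).
\]
Letting it act on $f\in M\subset M^\ord$ gives (iii).
\end{proof}

\begin{lem}\label{lem:constant}
For all $g\in\rG_F$ and $f\in M$, one has
\[
a((0),T(g)f)=[g]\,a((0),f)+[g]^{-1}a((0),\diam{g}f).
\]
Consequently, $a\big((0),(T(g\sigma)-T(g))f\big)=0$ for all $\fp\mid p$ and
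$\sigma\in\rI_\fp$.
\end{lem}

\begin{proof}
Fix $f$, and let $S$ be the set of primes dividing $\fn p$. Both sides are
continuous class functions of $g\in\rG_{F,S}$ with values in the finite ring
$\cO_n[\cC]$. They agree at $g=\Frob_\fq$ for all $\fq\notin S$, by
Proposition~\ref{prop:exist}(i) and \eqref{eq:hecke}. By Chebotarev's theorem
they agree everywhere. The last assertion follows because $[\sigma]=1$ and
$\diam{\sigma}=1$, the level being prime to~$p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:unram}
The pseudo-representation $P_n$ is unramified at every $\fp\mid p$.
\end{prop}

\begin{proof}
For $\sigma\in\rI_\fp$ we have $D(\sigma)=\diam{\sigma}=1$. It remains to prove
that
\[
N=\sum_{g\in\rG_F,\ \sigma\in\rI_\fp}\big(T(g\sigma)-T(g)\big)M\ \subset\ M
\]
is zero, since $\TT^{(1)}_n$ acts faithfully on $M$. The algebra $\TT^{(1)}_n$
is commutative, so it preserves $N$. It contains $\diam{\fp}$ and $T_\fp^{(1)}$
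by Proposition~\ref{prop:exist}(i) and (ii). Moreover, $N$ is stable under
$U_\fp$ by Proposition~\ref{prop:exist}(iii), and its elements have constant
term zero by Lemma~\ref{lem:constant}. Hence $N=0$ by Lemma~\ref{lem:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first let $n$ vary. The torsion $\cO$-module $M_1(\fn,K/\cO)$ has finite
$p$-torsion, so its Pontryagin dual is finitely generated over $\cO$. Hence
$\TT^{(1)}$ is a finite $\cO$-algebra, and in particular compact. The
restriction map $\TT^{(1)}\to\varprojlim_n\TT^{(1)}_n$ is continuous and
injective with dense image, so it is a topological isomorphism. The $P_n$ are
compatible with the transition maps by Proposition~\ref{prop:exist}(i) and
Chebotarev's theorem. Their limit $P^{(1)}$ has the required properties by
Propositions~\ref{prop:exist} and~\ref{prop:unram}.

Now let $\fn$ be an arbitrary level prime to $p$, and choose distinct auxiliary
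primes $\ell_1,\ell_2$ prime to $\fn$. As $M_1(\fn,K/\cO)$ is a submodule of
$M_1(\fn\ell_i,K/\cO)$, the algebra $\TT^{(1)}$ is again finite over $\cO$, and
restriction maps the Hecke algebra of level $\fn\ell_i$ to it. The case already
proved thus gives two $\TT^{(1)}$-valued pseudo-representations. The $i$-th is
unramified at all $\fq\nmid\fn\ell_i$ and sends $\Frob_\fq$ to
$(T_\fq,\diam{\fq})$ for these $\fq$. By Chebotarev's theorem the two are equal.
Every prime $\fq\nmid\fn$ is prime to $\fn\ell_1$ or to $\fn\ell_2$, so this
proves the theorem for $\TT^{(1)}$. Composing with
$\TT^{(1)}\twoheadrightarrow\TT^{(1)}_\cusp$ proves it for $\TT^{(1)}_\cusp$.
\end{proof}

\begin{rem}\label{rem:fail}
For $p=2$, the Hasse invariant $h$ has weight $1$. Its adelic $q$-expansion
consists of the constant term $\sum_\fc[\fc]$ alone, so $V_\fp h=h$ and the
doubling map kills $(h,-h)$. Theorem~\ref{thm:main} therefore covers cases in
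which that map is not injective.
\end{rem}

\subsection{Non-Eisenstein components}
Let $\fm$ be a maximal ideal of $\TT^{(1)}$. Enlarging $K$ if necessary, we
assume that its residue field is the residue field $\FF$ of $\cO$. Suppose that
$P^{(1)}\bmod\fm$ comes from an absolutely irreducible representation
$\rhobar_\fm:\rG_{F,S}\to\GL_2(\FF)$, where $S$ is now the set of primes dividing
$\fn$. Let $R^S_{F,\rhobar_\fm}$ be its universal deformation ring over $\cO$.
We recover the application given in \cite[\S3.4]{DDW}.

\begin{cor}\label{cor:RT}
There is a deformation $\rho_\fm:\rG_{F,S}\to\GL_2(\TT^{(1)}_\fm)$ of
$\rhobar_\fm$ such that $\rho_\fm(\Frob_\fq)$ has trace $T_\fq$ and determinant
$\diam{\fq}$ for all $\fq\nmid\fn$. The induced homomorphism
$R^S_{F,\rhobar_\fm}\to\TT^{(1)}_\fm$ is surjective.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $P^{(1)}$ factors through $\rG_{F,S}$. Over a
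complete Noetherian local ring, a pseudo-representation lifting that of an
absolutely irreducible representation over the residue field is the trace and
determinant of a representation \cite[Thm.~2.22]{Ch}. This gives $\rho_\fm$. The
image of $R^S_{F,\rhobar_\fm}$ contains the generators $T_\fq$ and $\diam{\fq}$
of the $\cO$-algebra $\TT^{(1)}_\fm$.
\end{proof}

\end{document}
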